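\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{qu}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\WWKL}{\mathsf{WWKL}_0}
\newcommand{\DNR}{\mathsf{DNR}}
\newcommand{\CAC}{\mathsf{CAC}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\EW}{\mathsf{ExtW}}
\newcommand{\EA}{\mathsf{ExtA}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cat}{{}^\smallfrown}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\up}{top}

\begin{document}

\title{Linear extensions and the definition of a well-quasi-order}
\author{Claude}
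\date{Autonomous unpublished manuscript}
\keywords{well-quasi-order, linear extension, reverse mathematics, weak K\"onig's lemma, Ramsey's theorem}

\begin{abstract}
A partial order is a well-quasi-order (wqo) exactly when all of its linear extensions are well-orders. Cholak, Marcone, and Solomon showed in 2004 that the implication from linear extensions to wqo is provable in $\WKL$ but not in $\RCA$. It has remained open whether this implication is equivalent to $\WKL$, and whether it follows from the chain-antichain principle. We answer both questions negatively. The implication holds in an $\omega$-model containing no diagonally noncomputable function. On the other hand, there is an $\omega$-model of Ramsey's theorem for pairs and weak weak K\"onig's lemma in which a partial order has an infinite antichain, although all of its linear extensions are well-orders.
\end{abstract}

\maketitle

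\section{Introduction}

Much of the usefulness of well-quasi-orders comes from the number of different ways in which they can be defined. The equivalences between these definitions are elementary, but several of them are not effective. Reverse mathematics measures what is needed to pass from one definition to another, by comparing each implication with standard principles over the base system $\RCA$. This paper concerns the definition by linear extensions. Since $\RCA$ can form the quotient of a quasi-order, we only consider partial orders.

\begin{defi}
A sequence $(a_n)_{n\in\N}$ in a partial order $P$ is \emph{bad} if $a_m\not\leq_P a_n$ whenever $m<n$. We say $P$ is
\begin{itemize}
\item \emph{wqo} if it has no bad sequence;
\item \emph{wqo(anti)} if it has no infinite descending sequence and no infinite antichain;
\item \emph{wqo(ext)} if no linear extension of $P$ has an infinite descending sequence.
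\end{itemize}
Let $\EW$ be the statement that every wqo(ext) is wqo, and $\EA$ the statement that every wqo(ext) is wqo(anti).
\end{defi}

Clearly $\EW$ implies $\EA$. Cholak, Marcone, and Solomon \cite{CMS} proved that both statements follow from weak K\"onig's lemma and that neither is provable in $\RCA$. Marcone's survey asks whether they are equivalent to $\WKL$, and whether $\EW$ follows from the chain-antichain principle $\CAC$ \cite[Questions~2.11 and~2.13]{Marcone}. We settle both questions:
\begin{itemize}
\item $\EW$ does not imply $\DNR$, even in $\omega$-models (Theorem~\ref{weak}). So neither statement implies $\WKL$.
\item $\RT^2_2+\WWKL$ does not imply $\EA$, even in $\omega$-models (Theorem~\ref{strong}). So neither statement follows from $\CAC$.
\end{itemize}
The resulting picture is shown in Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzcd}
\EW \arrow[d] & \WKL \arrow[l] \arrow[d] & \RT^2_2 \arrow[d] \arrow[dr] & \\
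\EA & \WWKL \arrow[r] & \DNR & \CAC
\end{tikzcd}
\caption{Implications over $\RCA$. Apart from $\WKL\to\EA$, no arrow can be added between the left column and the rest of the diagram.}
\label{fig}
\end{figure}

The proof of the second result resembles arguments in Gill's study of indivisibility problems \cite{Gill}. There, a solution which has output finitely many points is committed to certain intervals, and a finite injury construction can exploit this against a whole finite list of candidate solutions \cite[Theorem~4.5]{Gill}. Gill traces this commitment to Frittaion and Patey \cite{FP}. Moreover, an attempt to diagonalize may be allowed to fail, provided that every outcome is prepared for and that each failure reveals something about the opponent's coloring. Since there are finitely many colors, the failures must stop \cite[Theorem~4.1 and Lemma~5.7]{Gill}. In our setting, a descending sequence is committed to the interval below its latest term, and the number of failures is bounded by the finite Ramsey theorem. The argument can be iterated, which is why it gives a separation in $\omega$-models and not only in the Weihrauch degrees.

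Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:weak} reviews earlier work and proves the first result. In Section~\ref{sec:poset} we build the partial order used for the second, whose proof is completed in Section~\ref{sec:rt}. Section~\ref{sec:further} lists some questions.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Simpson,DM} for reverse mathematics and computability theory. The $\omega$-models of $\RCA$ are identified with Turing ideals. For a subset $F$ of a partial order $P$, let $\dn F=\{y:\exists z\in F\ y\leq_P z\}$, and write $\dn z$ for $\dn\{z\}$. ``Almost all'' means all but finitely many. We compare $\EW$ and $\EA$ with the following principles.
\begin{itemize}
\item $\WKL$: every infinite binary tree has a path. $\WWKL$ is its restriction to trees of positive measure. A Turing ideal satisfies $\WWKL$ if it contains a $Z$-Martin-L\"of random set for each of its members $Z$ \cite{Kucera}.
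\item $\DNR$: for every $X$ there is a function $f$ with $f(e)\neq\Phi^X_e(e)$ for all $e$. When $X=\emptyset$, we call such an $f$ a \emph{DNR function}.
\item $\RT^2_2$: every $2$-coloring of pairs of numbers has an infinite homogeneous set.
\item $\CAC$: every infinite partial order has an infinite chain or an infinite antichain. This follows from $\RT^2_2$.
\end{itemize}

We read $\EW$ contrapositively as a problem. An instance is a partial order $P$ with a bad sequence. A solution is a pair $(L,d)$, where $L$ is a linear extension of $P$ and $d$ is an infinite $L$-descending sequence.

Let $\mathcal W$ be a nonempty class of sets closed downward under $\leq_T$. A problem \emph{preserves} $\mathcal W$ if for each $Z\in\mathcal W$, each $Z$-computable instance has a solution $Y$ with $Z\oplus Y\in\mathcal W$. The following lemma is standard.

\begin{lem}\label{iterate}
If finitely many problems preserve $\mathcal W$, then there is a Turing ideal contained in $\mathcal W$ in which every instance of each of them has a solution.
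\end{lem}
\begin{proof}
Build $\emptyset=Z_0\leq_T Z_1\leq_T\cdots$ in $\mathcal W$, adding one solution at each step, so that every instance computable in some $Z_n$ is eventually treated. Take the ideal generated by the $Z_n$.
\end{proof}

\section{Weak K\"onig's lemma}\label{sec:weak}

\subsection{Prior related work}

The implications between the definitions of wqo were studied systematically in \cite{CMS}. The proof of $\EW$ in $\WKL$ \cite[Theorem~3.17]{CMS} uses the fact that every acyclic relation is contained in a partial order, which is itself equivalent to $\WKL$. The same paper shows that $\EA$ fails in the $\omega$-model of computable sets. Theorem~\ref{strong} strengthens that result.

Hirschfeldt and Shore \cite{HS} showed that $\CAC$ does not imply $\DNR$, and Liu \cite{Liu12,Liu15} showed that $\RT^2_2$ implies neither $\WKL$ nor $\WWKL$. A reversal of $\EW$ to $\WKL$ would therefore have answered Marcone's second question as well. Since there is no reversal, that question needs its own argument. Other principles strictly between $\RCA$ and $\WKL$ include $\WWKL$, Flood's Ramsey-type K\"onig's lemma \cite{Flood}, and the Ramsey-type graph coloring principles of \cite{BPS}. Unlike $\EW$ and $\EA$, these all follow from $\RT^2_2+\WWKL$.

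\subsection{Avoiding diagonally noncomputable functions}

\begin{thm}\label{weak}
$\EW$ preserves the class of sets which compute no DNR function. Hence there is an $\omega$-model of $\RCA+\EW$ in which $\DNR$, $\WWKL$, and $\WKL$ all fail.
\end{thm}

Fix a set $Z$ computing no DNR function, a $Z$-computable partial order $P$, and a $Z$-computable bad sequence $(a_n)$. We may assume that $P$ has domain $\N$. Choose, noneffectively, an infinite set $C$ such that for each $z$, the truth values of $z\leq_P a_n$ and of $a_n\leq_P z$ are constant for almost all $n\in C$. Put
\begin{align*}
D&=\{z: z\leq_P a_n\text{ for almost all }n\in C\},\\
U&=\{z: a_n\leq_P z\text{ for almost all }n\in C\},\\
U^+&=\{z: a_n\leq_P z\text{ for some }n\in\N\}.
\end{align*}
Then $D$ is closed downward and $U$ is closed upward. The set $U^+$ is $Z$-c.e., includes $U$, and contains every $a_n$. It is disjoint from $D$ because the sequence is bad. Two more facts follow at once from the definitions:
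\begin{enumerate}[label=(\Alph*)]
\item If $y\in D$ and $z\in U$, then $y<_P z$.
\item If $F^-$ and $F^+$ are finite and $F^-\cap U=F^+\cap D=\emptyset$, then for almost all $n\in C$, the point $a_n$ is neither $\leq_P$ a member of $F^-$ nor $\geq_P$ a member of $F^+$.
\end{enumerate}

The idea is to build a descending sequence which stays above $D$. If we cannot do this while defeating a given functional, then every finite approximation which would defeat it passes below a member of $D$. By (A), enumerating these approximations tells us so much about $U$ that we can separate it from $D$. The first lemma shows that this is enough.

\begin{lem}\label{separator}
If $Z$ computes a set $S$ with $D\subseteq S$ and $S\cap U=\emptyset$, then $Z$ computes a solution.
\end{lem}
\begin{proof}
We build $L$ one point at a time. At each step we have a finite linear order which extends $<_P$ on its domain. It is split into an initial segment $F^-$ disjoint from $U$ and a final segment $F^+$ disjoint from $D$. We alternate two actions.

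First, let $z$ be the least number not yet placed. It cannot be both $P$-below a member of $F^-$ and $P$-above a member of $F^+$. Suppose that it is below a member of $F^-$, or that neither alternative holds and $z\in S$. Then $z\notin U$. Insert $z$ immediately after its last $P$-predecessor, or at the beginning if it has none, and add it to $F^-$. In the remaining cases $z\notin D$. Insert it immediately before its first $P$-successor, or at the end if it has none, and add it to $F^+$.

Second, search for an $a_n$ which is neither $\leq_P$ a member of $F^-$ nor $\geq_P$ a member of $F^+$. One exists by (B). Insert it between $F^-$ and $F^+$, and add it to $F^+$. The points inserted by this second action form an $L$-descending sequence.
\end{proof}

A \emph{pattern} $\sigma$ consists of a linear order $<_\sigma$ on a finite set $\dom\sigma$, extending $<_P$ there, and a finite $<_\sigma$-descending sequence $d^\sigma$. One pattern extends another if both its order and its sequence do. Let $\up(\sigma)$ be the set of points which are $\geq_\sigma$ some term of $d^\sigma$. We call $\sigma$ \emph{sound} if $\up(\sigma)\cap D=\emptyset$. It \emph{respects} a set $I$ if $I\cap\dom\sigma$ is an initial segment of $<_\sigma$ disjoint from $\up(\sigma)$.

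A \emph{condition} is a pair $(\sigma,\calI)$, where $\sigma$ is a sound pattern and $\calI$ is a finite nonempty $\subseteq$-chain of sets respected by $\sigma$, each of the form $\dn F$ with $F$ finite and disjoint from $U$. Note that the members of $\calI$ are disjoint from $U$. A condition $(\tau,\mathcal J)$ extends $(\sigma,\calI)$ if $\tau$ extends $\sigma$ and $\mathcal J\supseteq\calI$.

\begin{lem}\label{dense}
Let $(\sigma,\calI)$ be a condition.
\begin{enumerate}[label=(\roman*)]
\item It has an extension $(\sigma,\mathcal J)$ with $D\cap\dom\sigma\subseteq\max\mathcal J$.
\item It has an extension whose descending sequence is longer.
\item For every $z$, it has an extension $(\tau,\calI)$ with $z\in\dom\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $I=\max\calI$.

(i) Let $F$ be the shortest initial segment of $<_\sigma$ which includes $(D\cup I)\cap\dom\sigma$. It is disjoint from $\up(\sigma)$. Each member of $F$ lies in $I$ or is $\leq_\sigma$ a member of $D$, so $F\cap U=\emptyset$ by (A). Since $(I\cup\dn F)\cap\dom\sigma=F$, we may add $I\cup\dn F$ to $\calI$.

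(ii) By (i), assume $D\cap\dom\sigma\subseteq I$. By (B), some $a_n\notin I$ is not $\geq_P$ any member of $\dom\sigma\setminus I$. Insert it immediately after $I\cap\dom\sigma$ and append it to $d^\sigma$. The top of the new pattern is $\{a_n\}\cup(\dom\sigma\setminus I)$, which is disjoint from $D\cup I$.

(iii) Suppose $z\notin\dom\sigma$. Write $x\prec y$ if $x<_P y$ or some member of $\calI$ contains $x$ but not $y$. This is a strict partial order, because $\calI$ is a chain of downward closed sets, and $<_\sigma$ extends it on $\dom\sigma$. Insert $z$ immediately after its last $\prec$-predecessor, or at the beginning if it has none. If $z$ lands in the top, then $y\prec z$ for some $y\in\up(\sigma)$. As $y\notin D\cup I$, we get $y<_P z$ and $z\notin D\cup I$. So the new pattern is sound and respects every member of $\calI$.
\end{proof}

For a Turing functional $\Gamma$, let $\Gamma^{Z\oplus\sigma}$ be the computation which uses $\sigma$ as a finite part of the oracle $(L,d)$. It diverges if it makes a query that $\sigma$ does not answer.

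\begin{lem}\label{diag}
Suppose $Z$ computes no solution. For each $\Gamma$, each condition has an extension $(\tau,\mathcal J)$ such that for some $e$, either $\Gamma^{Z\oplus\tau}(e)$ and $\Phi_e(e)$ converge and are equal, or $\Gamma^{Z\oplus\tau'}(e)$ diverges for every condition $(\tau',\mathcal J')$ extending $(\tau,\mathcal J)$.
\end{lem}
\begin{proof}
Let the condition be $(\sigma,\calI)$ and let $I=\max\calI$. By Lemma~\ref{dense}(i), assume $D\cap\dom\sigma\subseteq I$. Suppose that there is no extension as stated.

Let $\mathcal E$ be the $Z$-c.e.\ set of patterns $\tau$ which extend $\sigma$, respect every member of $\calI$, and have $\Gamma^{Z\oplus\tau}(e)$ and $\Phi_e(e)$ convergent and equal for some $e$. By assumption no member of $\mathcal E$ is sound. Put
\[
N=\{z:\exists\tau\in\mathcal E\ (\up(\tau)\cap\dn z=\emptyset)\},\qquad
V=\{z:\exists y\in\dom\sigma\setminus I\ (y\leq_P z)\}.
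\]
If $z\in U$, then $D\subseteq\dn z$ by (A). Since $\up(\tau)$ meets $D$ for every $\tau\in\mathcal E$, it follows that $N\cap U=\emptyset$. Also $V\cap D=\emptyset$, because $D$ is closed downward.

We claim that every $z\notin U\cup V$ belongs to $N$. Let $\mathcal J=\calI\cup\{I\cup\dn z\}$. Since $z\notin V$, we have $(I\cup\dn z)\cap\dom\sigma=I\cap\dom\sigma$, so $(\sigma,\mathcal J)$ is a condition. By assumption, for every $e$ there is a pattern $\tau_e$ which extends $\sigma$, respects every member of $\mathcal J$, and makes $\Gamma^{Z\oplus\tau_e}(e)$ converge. We do not ask that $\tau_e$ be sound, so $Z$ can find one by search. The function $e\mapsto\Gamma^{Z\oplus\tau_e}(e)$ is then total and $Z$-computable, hence not DNR. Thus $\tau_e\in\mathcal E$ for some $e$. As $\tau_e$ respects $I\cup\dn z$, it witnesses $z\in N$.

So the $Z$-c.e.\ sets $N$ and $U^+\cup V$ cover $\N$. The first is disjoint from $U$ and the second from $D$. Enumerate both, and put $z\in S$ if it appears in $N$ first. By Lemma~\ref{separator}, $Z$ computes a solution, a contradiction.
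\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
If $Z$ computes a solution, there is nothing to prove. Otherwise, start with the empty pattern and $\calI=\{\emptyset\}$, and build a sequence of conditions by applying Lemma~\ref{dense}(ii) infinitely often, Lemma~\ref{dense}(iii) for every $z$, and Lemma~\ref{diag} for every $\Gamma$. The union of the patterns is a solution $(L,d)$, and no $\Gamma^{Z\oplus L\oplus d}$ is a DNR function. The $\omega$-model is given by Lemma~\ref{iterate}.
\end{proof}

\section{A partial order with an infinite antichain}\label{sec:poset}

We now construct a computable partial order $P$ with a computable infinite antichain. We also define a class of \emph{fair} sets, which contains $\emptyset$ and none of whose members computes a solution for $P$. The next section shows that $\RT^2_2$ and $\WWKL$ preserve this class.

This plan follows the framework of Lerman, Solomon, and Towsner \cite{LST}, and the word ``fair'' is borrowed from Patey \cite{Patey}. Requirements which consist of several successive searches, and which are met by a computable instance, were used by Towsner \cite{Towsner}.

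The basic move is as follows. Offer several incomparable points, and let a linear extension $L$ order them. Choose one of them, $z$, with $z<_L z'$ for another one $z'$, and put all new points below $z$. Once a descending sequence uses a new point, it is committed to staying below $z'$. From then on, put all new points above $z'$. With $k+1$ points on offer, one choice of $z$ works against $k$ linear extensions at once. We will have to repeat the move several times, so we lay out in advance a finite tree containing the points for every possible sequence of choices.

\subsection{The construction}

Let $\lambda$ be the empty string. Two nonempty strings of numbers are \emph{siblings} if they have the same length and differ at most in their last entry. Write $\pi\lhd\rho$ if $\pi$ is a sibling of a proper initial segment of $\rho$, but is not itself an initial segment of $\rho$. This is a strict partial order: if $\pi\lhd\rho\lhd\rho'$, then $\rho$ and $\rho'$ agree on their first $|\rho|-1\geq|\pi|$ entries, so $\pi\lhd\rho'$. A string is $\lhd$-incomparable with each of its proper extensions.

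\begin{defi}
A \emph{$k$-guess} is a finite set of nonempty strings which contains at most $k$ members of each family of siblings. An \emph{$X$-machine} of length $r$ and width $k$ is a partial $X$-computable function $M$ defined only on sequences $(s_1,\dots,s_j)$ of numbers with $1\leq j\leq r$. Its values are pairs $(t,\gamma)$, where $t$ is a number, called the \emph{deadline}, and $\gamma$ is a $k$-guess.
\end{defi}

A Turing functional together with numbers $r,k\geq1$ determines an $X$-machine $M^X$ for every $X$, if we treat inputs and outputs of the wrong form as divergent. We call such a triple an \emph{oracle machine}. Let $(M_e)$ be the resulting effective list of all $\emptyset$-machines, where $M_e$ has length $r_e$ and width $k_e$. Let $H_e$ be the set of strings over $\{0,\dots,k_e\}$ of length at most $r_e+1$.

An \emph{address} is a finite sequence $\alpha$ with $\alpha(e)\in H_e$ for each $e<|\alpha|$. Order the addresses in the manner of Kleene and Brouwer: $\alpha<\beta$ if $\alpha$ properly extends $\beta$, or if $\alpha(e)\lhd\beta(e)$ at the first place $e$ where they differ. This is a computable partial order, and $P$ will be a suborder of it.

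We define a computable sequence of addresses $(\alpha_s)$ with nonempty entries, beginning with the empty address $\alpha_0$. If $s\geq1$ and $\alpha_s=\beta\cat\rho$, we call $s$ a \emph{phase} of $\beta$, and write $\rho_s$ for the last entry $\rho$.

Given $\alpha_s$, say that $e<|\alpha_s|$ \emph{requires attention} if $M_e$, applied to the increasing list of all phases of $\alpha_s{\restriction}e$ up to $s$, converges within $s$ steps to a pair $(t,\gamma)$ with $t\leq s$. If some $e$ requires attention, take the least one. Choose the least $a\leq k_e$ with $\alpha_s(e)\cat a\notin\gamma$, and let $\alpha_{s+1}$ be $\alpha_s{\restriction}e$ followed by the single entry $\alpha_s(e)\cat a$. If no $e$ requires attention, let $\alpha_{s+1}$ be $\alpha_s$ followed by the entry $\langle0\rangle$. If $s$ is the $j$th phase of an address, then $|\rho_s|=j$. Since $M_e$ diverges on lists longer than $r_e$, each $\alpha_s$ is an address.

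The points \emph{born at stage $s$} are the addresses $\alpha_s\cat\rho$ with $\rho\in H_{|\alpha_s|}$. Let $P$ be the set of all points ever born. Numbering them in order of birth makes $P$ a computable partial order.

A phase $s$ \emph{ends} at the first stage $t>s$, if there is one, such that $\alpha_t$ does not extend $\alpha_s$.

\begin{lem}\label{basic}\
\begin{enumerate}[label=(\roman*)]
\item If $s<t$, then either $\alpha_t$ properly extends $\alpha_s$, or at the first place where they differ, the entry of $\alpha_t$ properly extends that of $\alpha_s$.
\item For each address $\beta$, the stages $s$ at which $\alpha_s$ extends $\beta$ form an interval. If it is nonempty, then $\alpha_s=\beta$ at its first stage.
\item For each $e$, some address of length $e$ has a phase which never ends.
\item $\{\alpha_s\cat\lambda:s\in\N\}$ is a computable infinite antichain of $P$.
\end{enumerate}
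\end{lem}
\begin{proof}
The relation in (i) is transitive and holds when $t=s+1$. For (ii), once the construction has left $\beta$, (i) shows that every later address properly extends an entry of $\beta$ at their first difference. The second assertion holds because every proper initial segment of $\alpha_{s+1}$ is an initial segment of $\alpha_s$.

For (iii), suppose $|\beta|=e$ and almost all $\alpha_s$ extend $\beta$, as is the case when $e=0$. Then $\beta$ has at least one and at most $r_e+1$ phases, and the last one, $s$, never ends. Continue inductively with $\alpha_s$ in place of $\beta$.

For (iv), let $s<t$. By (i), and since the entries of $\alpha_t$ are nonempty, $\alpha_s\cat\lambda$ and $\alpha_t\cat\lambda$ first differ at a place where one entry properly extends the other. These entries are $\lhd$-incomparable.
\end{proof}

\subsection{Fair sets}

The construction cannot wait for a machine with a noncomputable oracle. We will only ask that it \emph{appear} to have done so, when some of its phases are ignored.

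\begin{defi}
A \emph{run} of a machine $M$ is a sequence $s_1<\dots<s_{n+1}$ of phases of a single address, with $n\geq0$, such that
\begin{itemize}
\item for $1\leq j\leq n$, $M(s_1,\dots,s_j)$ converges to a pair $(t_j,\gamma_j)$, the phase $s_j$ ends at a stage greater than $t_j$, and $\rho_{s_{j+1}}\notin\gamma_j$;
\item $M(s_1,\dots,s_{n+1})$ diverges, and the phase $s_{n+1}$ never ends.
\end{itemize}
The phases need not be consecutive. A set $X$ is \emph{fair} if every $X$-machine has a run.
\end{defi}

The fair sets are closed downward under $\leq_T$. When defining a machine, we need only describe it on increasing sequences of phases of a single address.

\begin{lem}\label{emptyfair}
The empty set is fair.
\end{lem}
\begin{proof}
Given $e$, take $\beta$ of length $e$ as in Lemma~\ref{basic}(iii), and let $s_1<\dots<s_{n+1}$ be all of its phases. For $j\leq n$, the phase $s_j$ ends at $s_{j+1}$, when $e$ receives attention. This gives the first clause in the definition of a run of $M_e$. If $M_e(s_1,\dots,s_{n+1})$ converged, then $e$ would eventually require attention, and the phase $s_{n+1}$ would end.
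\end{proof}

\begin{lem}\label{unfair}
No fair set computes a linear extension $L$ of $P$ together with an infinite $L$-descending sequence $d$.
\end{lem}
\begin{proof}
Suppose a fair set $X$ computes $L$ and $d$. We define an $X$-machine $M$ of length $2$ and width $1$. Let $s_1<s_2$ be phases of $\beta$. By Lemma~\ref{basic}(ii), $\beta\cat\pi\in P$ for all $\pi\in H_{|\beta|}$. Put $M(s_1)=(0,\gamma)$, where $\gamma$ consists of the one member $\pi$ of each family of siblings in $H_{|\beta|}$ for which $\beta\cat\pi$ is $L$-greatest. Put $M(s_1,s_2)=(t,\emptyset)$, where $t$ is the stage of birth of the first term $x$ of $d$ born at a stage $\geq s_2$. There is such a term because only finitely many points are born at each stage.

A run of $M$ must have the form $s_1<s_2<s_3$. Write $\alpha_{s_2}=\beta\cat\rho$, and let the phase $s_2$ end at $s'$. The term $x$ is born at a stage in $[s_2,s')$, so $x<_P\beta\cat\rho$. Since $\rho\notin\gamma$, there is a sibling $\pi\neq\rho$ of $\rho$ with $\beta\cat\rho<_L\beta\cat\pi$.

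Now let $s\geq s'$. As $s_3$ never ends, Lemma~\ref{basic} shows that $\alpha_s$ extends $\beta\cat\rho'$ for some proper extension $\rho'$ of $\rho$. We have $\pi\lhd\rho'$, so every point born at stage $s$ is $P$-above $\beta\cat\pi$, and hence $L$-above $x$. Thus only finitely many points are $L$-below $x$, a contradiction.
\end{proof}

\section{Ramsey's theorem for pairs}\label{sec:rt}

\begin{thm}\label{strong}
There is an $\omega$-model of $\RT^2_2+\WWKL$ in which $P$ is wqo(ext) and has an infinite antichain. Hence $\RT^2_2+\WWKL$ proves neither $\EA$ nor $\EW$.
\end{thm}

The proof consists of three preservation results: for random sets, for cohesive sets, and for infinite subsets of one side of an arbitrary partition of $\N$. The last takes most of the work.

\begin{lem}\label{random}
If $Z$ is fair, then the class of $G$ for which $Z\oplus G$ is fair has measure $1$.
\end{lem}
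\begin{proof}
Fix an oracle machine $M$ of length $r$ and width $k$, and a basic open set $B_1\subseteq2^\N$. By the Lebesgue density theorem, it is enough to show that $M^{Z\oplus G}$ has a run for a set of $G\in B_1$ of measure at least $4^{-r}\mu(B_1)/2$.

Define a $Z$-machine $M^*$ of length $r$ recursively. On input $(s_1,\dots,s_j)$, with the clopen set $B_j$ defined, search for a clopen $C_j\subseteq B_j$ with $\mu(C_j)\geq\mu(B_j)/2$ on which $M^{Z\oplus G}(s_1,\dots,s_j)$ converges, say to $(t^G,\gamma^G)$. Output the largest $t^G$ for $G\in C_j$, together with
\[
\{\rho:\mu\{G\in C_j:\rho\in\gamma^G\}>\mu(C_j)/2\}.
\]
This is a $2k$-guess. Given $s_{j+1}$, let $B_{j+1}=\{G\in C_j:\rho_{s_{j+1}}\notin\gamma^G\}$.

Let $s_1,\dots,s_{n+1}$ be a run of $M^*$. Then $\mu(B_{n+1})\geq4^{-n}\mu(B_1)$. Either $n=r$ or the search for $C_{n+1}$ fails, so $M^{Z\oplus G}(s_1,\dots,s_{n+1})$ diverges on at least half of $B_{n+1}$. For each such $G$, the same sequence is a run of $M^{Z\oplus G}$.
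\end{proof}

For a finite set $F$, a computation $M^{Z\oplus F}$ is said to converge only if its running time and its use are at most $\max F$. Convergence is then $Z$-decidable and persists to end-extensions of $F$. Any convergent computation from an infinite set converges from all of its sufficiently long initial segments.

Recall that an infinite set is \emph{cohesive} for $(R_n)$ if, for each $n$, it is included up to finitely many elements in $R_n$ or in its complement.

\begin{lem}\label{coh}
If $Z$ is fair, then every uniformly $Z$-computable sequence of sets has a cohesive set $G$ with $Z\oplus G$ fair.
\end{lem}
\begin{proof}
Use Mathias conditions $(F,Y)$ with $Y$ infinite and $Z$-computable. A sufficiently generic $G$ is cohesive. Given $(F,Y)$ and an oracle machine $M$, define a $Z$-machine $M^*$ of the same length and width. Let $E_0=F$. On input $(s_1,\dots,s_j)$, having found $E_{j-1}$, search for an end-extension $E_j$ of $E_{j-1}$ by elements of $Y$ such that $M^{Z\oplus E_j}(s_1,\dots,s_j)$ converges, and output that value. If $s_1,\dots,s_{n+1}$ is a run of $M^*$, then the condition with stem $E_n$, whose reservoir is the part of $Y$ above $E_n$, forces it to be a run of $M^{Z\oplus G}$.
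\end{proof}

\begin{lem}\label{pigeon}
Let $Z$ be fair, and let $A_0,A_1$ be any partition of $\N$. Then some $A_i$ has an infinite subset $G$ with $Z\oplus G$ fair.
\end{lem}

To prove this, we may assume that $A_0\not\leq_T Z$. We use Liu's forcing with $\Pi^0_1$ classes of partitions \cite{Liu12}. Lemma~\ref{grow} and the device of intersecting several partitions from the same class are also due to him.

A \emph{condition} now consists of numbers $p$ and $b$, finite \emph{stems} $F_{u,i}\subseteq A_i\cap[0,b)$ for $u<p$ and $i<2$, and a nonempty $\Pi^0_1(Z)$ class $\calP$ of functions $X\colon[b,\infty)\to p$. The numbers $u<p$ are its \emph{parts}, and $X_u$ denotes $X^{-1}(u)$. A set $G$ \emph{satisfies} $(u,i)$ if $G\cap[0,b)=F_{u,i}$ and $G\setminus[0,b)\subseteq X_u$ for some $X\in\calP$. By compactness, the sets satisfying $(u,i)$ form a closed class.

An \emph{extension} is a condition with bound $b'\geq b$, in which each part $v$ is assigned a \emph{parent} $u$ in the old condition, so that for both $i$, every set satisfying $(v,i)$ satisfies $(u,i)$. A part $u$ is \emph{active} if $X_u$ meets both $A_0$ and $A_1$ for some $X\in\calP$. The parent of an active part is active.

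\begin{lem}\label{grow}
Every condition has an active part. Every condition has an extension in which both stems of each active part are strictly larger than those of its parent.
\end{lem}
\begin{proof}
Suppose no part is active. Choose $X\in\calP$ with largest possible range, and let $\calP'$ consist of the members of $\calP$ which agree with $X$ on an initial segment where $X$ takes all its values. For each $u$ in the range of $X$ there is $i(u)$ such that $X'_u\subseteq A_{i(u)}$ for all $X'\in\calP'$, and members of $\calP'$ take no other values. So for $y\geq b$, the number $i(X'(y))$ does not depend on $X'\in\calP'$ and is the side containing $y$. By compactness $Z$ computes it, contradicting $A_0\not\leq_T Z$.

For the second statement, choose $X\in\calP$ for which the set $W$ of parts $u$ with $X_u$ meeting both sides is as large as possible. Take $b'>b$ above witnesses for all $u\in W$. Add $X_u\cap A_i\cap[b,b')$ to each $F_{u,i}$, and let the new class consist of the restrictions to $[b',\infty)$ of those members of $\calP$ which agree with $X$ below $b'$. By maximality, every active part of this extension lies in $W$.
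\end{proof}

\begin{lem}\label{main}
Let $N_0$ and $N_1$ be oracle machines. Every condition has an extension in which, for each part $v$, there is $i<2$ such that $N_i^{Z\oplus G}$ has a run for every infinite $G$ satisfying $(v,i)$.
\end{lem}

\begin{proof}
We build one $Z$-machine $M^*$ which simulates $N_0$ and $N_1$ along many finite sets. It does not know $A_0$ and $A_1$. At each phase it waits for some coloring of the numbers used so far under which all relevant simulations can be continued. If it waits forever, then the true coloring yields simulations that cannot be continued, and these are the runs we want. If it finds a coloring, this attempt has failed, and it tries again at the next phase. Too many failures would, by Ramsey's theorem, combine into a simulation longer than either machine allows. There is no bound on the number of simulations, so a separate argument is needed to bound the width of $M^*$.

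Fix the condition, and let $r$ and $k$ bound the lengths and widths of $N_0$ and $N_1$. Choose $R$ such that every coloring of the pairs from $\{1,\dots,R\}$ with $2p$ colors has a homogeneous set of size $r+2$. Put
\[
K=2^{R+1}pk+1,\qquad q_j=K^{R-j}\quad(1\leq j\leq R).
\]
A \emph{scenario} is a pair $\xi=(X,g)$ with $X\in\calP$ and $g\colon[b,\infty)\to\{0,1\}^R$, viewed as a function on $[b,\infty)$. The scenarios form a compact $\Pi^0_1(Z)$ class.

\medskip\noindent\emph{Threads.}
On input $(s_1,\dots,s_j)$, a sequence of at most $R$ phases of an address $\beta$, the machine $M^*$ carries out levels $1,\dots,j$ in order and outputs the pair $(t_j,\gamma_j)$ found at level $j$. Level $l$ depends only on $s_1,\dots,s_l$. It also produces a number $b_l$ and a finite set $\calT_l$ of \emph{threads}.

A thread is a tuple $\theta=(u,i,I,E)$, where $u<p$, $i<2$, $I$ is a set of levels, and $E$ is a finite subset of $[b,\infty)$. Write $s_I$ for the sequence $(s_l)_{l\in I}$. If $I\neq\emptyset$, the computation $N_i^{Z\oplus(F_{u,i}\cup E)}(s_I)$ will converge, and its deadline and guess are called the deadline and guess of $\theta$. We start with $b_0=b$ and with the set $\calT_0$ of all $2p$ threads $(u,i,\emptyset,\emptyset)$, whose guesses are empty.

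At level $j$, we use the following terms relative to a function $h\colon[b,b_{j-1})\to2$. Let $\theta=(u,i,I,E)\in\calT_{j-1}$.
\begin{itemize}
\item $\theta$ is \emph{eligible} if $h$ is constantly $i$ on $E$ and $\rho_{s_j}$ is not in the guess of $\theta$. The members of $\calT_0$ are always eligible.
\item A \emph{continuation} of $\theta$ is a nonempty finite set $E'\subseteq[b_{j-1},\infty)$ such that $N_i^{Z\oplus(F_{u,i}\cup E\cup E')}(s_{I\cup\{j\}})$ converges. It gives the \emph{successor} $(u,i,I\cup\{j\},E\cup E')$.
\item A nonempty finite set $Y\subseteq[b_{j-1},\infty)$ \emph{serves} a scenario $(X,g)$ if $X$ and $g$ are constant on $Y$, say with $Y\subseteq X_u$, and every eligible thread $(u,i,I,E)\in\calT_{j-1}$ with $E\subseteq X_u$ has a continuation included in $Y$.
\end{itemize}

\medskip\noindent\emph{The first search.}
Search for $h_j\colon[b,b_{j-1})\to2$ and $b_j>b_{j-1}$ such that, relative to $h_j$,
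\begin{equation}\label{first}
\text{any $q_j$ scenarios are all served by a single set }Y\subseteq[b_{j-1},b_j).
\end{equation}
Whether $Y$ serves $\xi$ is $Z$-decidable from $\xi{\restriction}[b,b_j)$, so \eqref{first} is $\Sigma^0_1(Z)$ by compactness. If the search succeeds, the three terms above refer to $h_j$ at level $j$ from then on. Form $\calT_j$ by adding to $\calT_{j-1}$ all successors of eligible threads given by continuations included in $[b_{j-1},b_j)$. Let $t_j$ be the largest deadline of a new thread.

\medskip\noindent\emph{The second search.}
Consider sequences $\bar Y=(Y_1,\dots,Y_j)$ with $Y_l\subseteq[b_{l-1},b_l)$. Each determines a set $\Theta(\bar Y)\subseteq\calT_j$ as follows. Start with $\calT_0$. For $l=1,\dots,j$ in turn, take each thread already present which is eligible at level $l$ and has a continuation in $Y_l$, and add the successor given by the least such continuation in a fixed ordering of the finite sets. Each step at most doubles the number of threads, so $|\Theta(\bar Y)|\leq2^{j+1}p$. We say that $\bar Y$
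\begin{itemize}
\item \emph{avoids} a string $\rho$ if $\rho$ is not in the guess of any thread in $\Theta(\bar Y)$;
\item is \emph{good} for a scenario $\xi$ if, for each $l\leq j$, the set $Y_l$ serves $\xi$ at level $l$ and $(Y_1,\dots,Y_{l-1})$ avoids $\rho_{s_l}$.
\end{itemize}
If $j=R$, let $\gamma_j=\emptyset$. Otherwise, search for a $K$-guess $\gamma_j\subseteq H_{|\beta|}$ such that
\begin{equation}\label{second}
\begin{gathered}
\text{for each nonempty $\rho\in H_{|\beta|}\setminus\gamma_j$ and any $q_{j+1}$ scenarios,}\\
\text{some $\bar Y$ of length $j$ is good for all of them and avoids $\rho$.}
\end{gathered}
\end{equation}
This is again $\Sigma^0_1(Z)$. We have now defined a $Z$-machine $M^*$ of length $R$ and width $K$. Since $Z$ is fair, $M^*$ has a run $s_1,\dots,s_{n+1}$. All notation below refers to this run.

\medskip\noindent\emph{Claim 1. Suppose $j\leq\min\{n+1,R\}$ and the first search at level $j$ succeeds. Then for any $q_j$ scenarios, some $\bar Y$ of length $j$ is good for all of them. Moreover, $M^*(s_1,\dots,s_j)$ converges.}

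Given $q_j$ scenarios, there is a sequence of length $j-1$ which is good for all of them and avoids $\rho_{s_j}$. For $j=1$ this is the empty sequence. For $j>1$ it is given by \eqref{second} at level $j-1$, since $\rho_{s_j}\notin\gamma_{j-1}$ in a run. Appending a set given by \eqref{first} proves the first assertion.

For the second, we may assume $j<R$. Let $\gamma$ be the set of nonempty $\rho\in H_{|\beta|}$ for which there are $q_{j+1}$ scenarios such that no sequence of length $j$ good for all of them avoids $\rho$. Then $\gamma$ satisfies \eqref{second}, and we need only show that it is a $K$-guess. Suppose it contained $K$ distinct siblings. Their witnesses together make up $Kq_{j+1}=q_j$ scenarios, so a single $\bar Y$ is good for all of these. The guesses of the threads in $\Theta(\bar Y)$ contain at most $2^{j+1}pk<K$ of the siblings. Thus $\bar Y$ avoids one of them, contrary to the choice of its witnesses.

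\medskip\noindent\emph{Claim 2. $n<R$.}

Otherwise $n=R$, and $h_1,\dots,h_R$ are all defined. Take any $X\in\calP$, and let $g(y)=(h_1(y),\dots,h_R(y))$, reading undefined values as $0$. By Claim~1, some $(Y_1,\dots,Y_R)$ is good for $(X,g)$. For $l<m$, the function $h_m$ is defined and constant on $Y_l$. Color the pair $\{l,m\}$ by the values of $X$ and $h_m$ on $Y_l$. Let $l_1<\dots<l_{r+2}$ be homogeneous, with color $(u,i)$.

We show by induction on $a\leq r+1$ that $\Theta(\bar Y)$ contains a thread $(u,i,\{l_1,\dots,l_a\},E)$ with $E\subseteq Y_{l_1}\cup\dots\cup Y_{l_a}$. For $a=0$ it is in $\calT_0$. Suppose we have such a thread for some $a\leq r$, and let $m=l_{a+1}$. The thread belongs to $\Theta(Y_1,\dots,Y_{m-1})$, so its guess omits $\rho_{s_m}$. By homogeneity, $h_m$ is constantly $i$ on $E$, so it is eligible at level $m$. Also $E\cup Y_m\subseteq X_u$. Since $Y_m$ serves $(X,g)$, the thread has a continuation in $Y_m$, which completes the induction. For $a=r+1$, we find that $N_i$ converges on a sequence of length $r+1$. This is impossible.

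\medskip\noindent\emph{The extension.}
Since $M^*(s_1,\dots,s_{n+1})$ diverges, the two claims show that the first search at level $n+1$ fails. In particular it fails for the true coloring $h\colon[b,b_n)\to2$, defined by $y\in A_{h(y)}$. We work at level $n+1$ relative to this $h$. Put $q=q_{n+1}$. By compactness there are scenarios $\xi^a=(X^a,g^a)$, for $a<q$, such that no finite set serves all of them.

The parts of the new condition are the possible values $v$ of the function $y\mapsto(\xi^a(y))_{a<q}$, that is, the members of $(p\times\{0,1\}^R)^q$. Let $C_v$ be the set of $y\geq b_n$ where this function takes the value $v$. For each $v$ there are $a(v)<q$ and an eligible thread $\theta_v=(u_v,i_v,I_v,E_v)\in\calT_n$ such that $u_v$ is the first component of the $a(v)$th entry of $v$, and
\begin{equation}\label{blocked}
E_v\subseteq X^{a(v)}_{u_v}\quad\text{and}\quad\theta_v\text{ has no continuation included in }C_v.
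\end{equation}
Indeed, otherwise the union of finitely many continuations in $C_v$ would serve every $\xi^a$. This union is nonempty because the members of $\calT_0$ are eligible.

Fix these choices. The $q$-tuples of scenarios which satisfy \eqref{blocked} for every $v$ form a nonempty compact $\Pi^0_1(Z)$ class. Restricting them to $[b_n,\infty)$ gives another such class, which we take as the class of the new condition, with bound $b_n$. The parent of $v$ is $u_v$. Its stem on side $i_v$ is $F_{u_v,i_v}\cup E_v$, and its other stem is $F_{u_v,1-i_v}$. Eligibility gives $E_v\subseteq A_{i_v}$. Since $E_v\cup C_v\subseteq X^{a(v)}_{u_v}$ for every tuple in the class, this is an extension.

Finally, let $G$ be infinite and satisfy $(v,i_v)$. We check that $s_{I_v\cup\{n+1\}}$ is a run of $N_{i_v}^{Z\oplus G}$. The set $G$ end-extends $F_{u_v,i_v}\cup E_v$, so the computations which produced $\theta_v$ are computations from $Z\oplus G$. The one made at level $l\in I_v$ has deadline at most $t_l$, and the phase $s_l$ ends after $t_l$. Its guess omits $\rho_{s_m}$, where $m$ is the next member of $I_v\cup\{n+1\}$, by eligibility at level $m$. The computation on $s_{I_v\cup\{n+1\}}$ diverges, since otherwise an initial segment of $G\setminus[0,b_n)$ would be a continuation of $\theta_v$, contrary to \eqref{blocked}. The phase $s_{n+1}$ never ends, because it is the last phase in a run of $M^*$.
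\end{proof}

\begin{proof}[Proof of Lemma~\ref{pigeon}]
Start with $p=1$, $b=0$, and empty stems. Build a sequence of extensions by applying Lemmas~\ref{grow} and~\ref{main} alternately, so that every pair $(N_0,N_1)$ is treated. The active parts form an infinite finitely branching tree under the parent relation. Choose a path, and let $G_i\subseteq A_i$ be the union of the stems on side $i$ along it. Both sets are infinite by Lemma~\ref{grow}. If $u$ is on the path, then all later stems on side $i$ satisfy $(u,i)$, and hence so does their limit $G_i$. Thus for every pair $(N_0,N_1)$, one of $N_0^{Z\oplus G_0}$ and $N_1^{Z\oplus G_1}$ has a run. It follows that $Z\oplus G_0$ or $Z\oplus G_1$ is fair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
We first show that $\RT^2_2$ preserves fairness, using the decomposition of \cite{CJS}. Let $Z$ be fair and let $f\colon[\N]^2\to2$ be $Z$-computable. By Lemma~\ref{coh} there is a set $C=\{c_0<c_1<\cdots\}$, cohesive for the sets $\{y>x:f\{x,y\}=1\}$, with $Z\oplus C$ fair. Let $A_i$ be the set of $n$ with $\lim_{y\in C}f\{c_n,y\}=i$. By Lemma~\ref{pigeon}, some $A_i$ has an infinite subset $G$ with $Z\oplus C\oplus G$ fair. This join computes an infinite homogeneous set, by thinning out $\{c_n:n\in G\}$ greedily.

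By Lemma~\ref{random}, for every fair $Z$ there is a $Z$-Martin-L\"of random $G$ with $Z\oplus G$ fair. So Lemmas~\ref{iterate} and~\ref{emptyfair} give an $\omega$-model of $\RT^2_2+\WWKL$ all of whose members are fair. It contains $P$ and the antichain of Lemma~\ref{basic}(iv). By Lemma~\ref{unfair}, $P$ is wqo(ext) in this model.
\end{proof}

\begin{cor}
Each of $\EW$ and $\EA$ lies strictly between $\RCA$ and $\WKL$, and is incomparable with each of $\DNR$, $\WWKL$, $\CAC$, and $\RT^2_2$.
\end{cor}
\begin{proof}
The four principles follow from $\RT^2_2+\WWKL$, so by Theorem~\ref{strong} none of them implies $\EA$. By Theorem~\ref{weak}, $\EW$ implies neither $\DNR$ nor $\WWKL$. It implies neither $\CAC$ nor $\RT^2_2$ because $\WKL$ proves $\EW$ but not $\CAC$ \cite{CMS,HS}.
\end{proof}

\section{Further directions}\label{sec:further}

Our results do not distinguish between $\EW$ and $\EA$. The two are equivalent in the presence of the ascending or descending sequence principle of \cite{HS}. Indeed, that principle gives any bad sequence a subsequence which is monotone in a given linear extension, and an ascending bad sequence is an antichain.

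\begin{qu}
Does $\EA$ imply $\EW$ over $\RCA$?
\end{qu}

Frittaion and Marcone \cite{FM} studied two theorems of Bonnet in which the absence of infinite antichains is deduced from a hypothesis on the initial intervals of a partial order. These implications are also provable in $\WKL$ and not in $\RCA$. Our proof of Theorem~\ref{weak} does not apply to them directly. It relies on the fact that a descending sequence only has to stay above $D$, whereas the natural initial interval to construct must also avoid $U$.

\begin{qu}
Let $P$ be a computable partial order with a computable infinite antichain $(a_n)$. Must there be a choice of $C$ as in Section~\ref{sec:weak} for which $D$ and $U$ are separated by a set not of PA degree?
\end{qu}

Finally, the definition of a fair set does not mention linear extensions. It may be useful for separating $\RT^2_2$ from other consequences of $\WKL$ in which a solution can delay its commitments.

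\end{document}
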